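\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Minimal surfaces from the Hirota equation:\\
A short proof of convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Discrete differential geometry looks for polyhedral counterparts of the
classical families of surfaces. A basic test for such a counterpart is
whether the smooth surfaces can be recovered from it by refinement. For
minimal surfaces, Bobenko, Hoffmann and Springborn~\cite{BHS} proposed a
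model made of touching spheres and circles, the S-isothermic minimal
surfaces. Their main analytic result~\cite[Theorem~9]{BHS} is that the model
passes this test. Every minimal disc without umbilics, together with its
associated family, is approximated with error $O(1/n)$ by discrete minimal
surfaces on lattices of mesh $1/n$. This paper gives a short and
self-contained proof of that theorem.

The proof in~\cite{BHS} rests on Schramm's theorem on the approximation of
meromorphic functions by orthogonal circle patterns~\cite[Theorem~9.1]{Sch}.
Behind that theorem lie the M\"obius invariants of a pattern, the nonlinear
Cauchy--Riemann equations between them, a Dirichlet problem, and the
reconstruction of a pattern from its invariants. The approximation of the
function and of its derivative is then carried over to surfaces by a discrete
Weierstrass formula and by closing lemmas for dual and rotated polygons.

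We discretize the spinor of the surface instead of its Gauss map. The
construction follows this scheme.
\begin{center}
holomorphic spinor $\phi$ of the surface, $\phi''+q\phi=0$\\
$\Downarrow$\\
positive solution of $\;2T^2=T_{NE}T_{SW}+T_{NW}T_{SE}$\\
$\Downarrow$\\
discrete spinor $\psi$, from a linear three-term recursion\\
$\Downarrow$\\
Koebe polyhedron\\
$\Downarrow$\\
discrete minimal surface and its associated family
\end{center}
The only nonlinear problem is the quadratic equation for the real function
$T$, and a monotone iteration solves it. The real and imaginary parts of $q$
are both encoded in $T$, so no conjugate function has to be constructed or
estimated. Poles of the Gauss map need no attention. The directions and
lengths of the edges are read off from the values of $\psi$, so neither
stereographic projection nor a discrete Weierstrass formula is needed.
Finally, one identity for a right-angled kite makes all surfaces of the
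associated family close up. Besides calculus and plane topology, we use only
the classical Weierstrass representation and the solvability of Poisson's
equation. From~\cite{BHS} we take only definitions.

Several convergence results have appeared since~\cite{Sch}. Matthes~\cite{Mat}
treats circle patterns locally as a Cauchy problem. Lan and Dai~\cite{LD}
prove $C^\infty$-convergence of discrete minimal surfaces, a refinement which
we do not pursue. B\"ucking~\cite{Bu08} approximates a holomorphic function
$g$ by comparing the logarithms of the Euclidean radii with $\log|g'|$. This
requires that $g$ have no poles, which cannot always be arranged here: the
Gauss map of a minimal disc without umbilics may cover the whole sphere.

The ingredients of our proof have the following sources. The plan of solving
a M\"obius invariant equation with data from the Schwarzian derivative is
Schramm's. That his equation is a form of the stationary Hirota equation is
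known; see~\cite{AB}, where~\cite{Sch} and~\cite{BP} are cited for this fact.
The bilinear form of Hirota's equation and its three-term linear problems are
standard~\cite{Zab}. Quadratic barriers like ours are used by
B\"ucking~\cite{Bu16}; see also~\cite{Bu26}. For the spinor representation of
surfaces see~\cite{KS,KPP}. The invariant~\eqref{eq:invariant} was suggested
by the interpretation of determinants of spinors as lambda
lengths~\cite{Mathews}. The real recursion~\eqref{eq:xi} is akin to the
propagation equation behind Chelkak's s-embeddings~\cite{Che}, which are
linked to S-isothermic surfaces in~\cite{Aff}. Lemma~\ref{lem:circle} is an
instance of the left and right normals of a real plane of
quaternions~\cite{BFLPP}, and Lemma~\ref{lem:closing} uses the parallel
diagonals of dual quadrilaterals~\cite{BS}. What appears to be new is the use
of $T$ and its linear problem to prove approximation.

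\section{Discrete minimal surfaces}
\label{sec:def}

We recall the definitions of~\cite{BHS} for the lattice $\eps\Z^2\subset\C$,
where $\eps=1/n$. A vertex is an \emph{$s$-vertex} if both its coordinates
are even multiples of $\eps$, and a \emph{$c$-vertex} if both are odd
multiples. These vertices are \emph{white} and the others are \emph{black}.
Each lattice square has one $s$-vertex, one $c$-vertex and two black
vertices. The four squares around a $c$-vertex form a \emph{cell}. A union
$Q$ of cells that is homeomorphic to a closed disc is a simply connected
\emph{S-quad-graph}. We need no others.

\begin{definition}\label{def:minimal}
A map $f$ from the vertices of $Q$ to $\R^3$ is \emph{S-isothermic} if
\begin{enumerate}
\item[(i)] the neighbors of each $c$-vertex $c$ are mapped, in cyclic order,
to a circle with center $f(c)$;
\item[(ii)] the neighbors of each $s$-vertex $s$ are mapped to a sphere with
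center $f(s)$;
\item[(iii)] the circle and the sphere of each square intersect orthogonally.
\end{enumerate}
It is a \emph{discrete minimal surface} if, in addition, for each interior
$s$-vertex $s$ there is a vector $m\ne0$ such that
$(-1)^l\langle f(s+i^l\eps)-f(s),m\rangle$ does not depend on $l$. An
S-isothermic map is a \emph{Koebe polyhedron} if its circles lie in the unit
sphere $S^2$ and its spheres are orthogonal to $S^2$.
\end{definition}

Let $\Delta$ denote the difference along an edge. The \emph{dual} $f$ of a
Koebe polyhedron $K$ and its \emph{associated family} $f_\theta$ are given by
\begin{equation}\label{eq:dual}
\Delta f=\pm\lambda\,\frac{\Delta K}{|\Delta K|^2},\qquad
\Delta f_\theta=\cos\theta\;\Delta f+\sin\theta\;K(v)\times\Delta f .
\end{equation}
Here $\lambda\ne0$ is a constant scale, the sign is $+$ on horizontal and $-$
on vertical edges, and $v$ is the black end of the edge. Thus each edge is
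rotated by $\theta$ in the tangent plane of $S^2$ at $K(v)$. In~\cite{BHS},
$f_\theta$ is considered on the $s$-vertices. We will show that
\eqref{eq:dual} can be integrated on all of $Q$.

The associated family of a smooth minimal surface $F$ with unit normal $N$ is
given in the same way by
\begin{equation}\label{eq:smoothfamily}
dF_\theta=\cos\theta\;dF+\sin\theta\;N\times dF .
\end{equation}
Each $F_\theta$ and each $f_\theta$ is determined up to a translation.

\begin{theorem}[Bobenko, Hoffmann, Springborn]\label{thm:main}
Let $D\subset\C$ be a bounded simply connected domain with smooth boundary.
Let $F$ be a minimal immersion of an open set $W\supset\overline D$ into
$\R^3$, free of umbilics and given in conformal curvature line coordinates.
For all large $n$ there are a simply connected S-quad-graph $Q_n\subset D$ of
the lattice $\frac1n\Z^2$ and a discrete minimal surface $F_n$ on $Q_n$ whose
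associated family, with suitable translations, satisfies
\[
F_{n,\theta}(z_n)=F_\theta(z)+O(1/n).
\]
Here $z_n$ is a vertex of $Q_n$ nearest to $z$, and the estimate is uniform
for $\theta\in\R$ and for $z$ in compact subsets of $D$. In particular, $F_n$
converges to $F$ at this rate.
\end{theorem}

Since $\overline D$ is a closed disc with smooth boundary, we may shrink $W$
to a simply connected domain. Fix a bounded simply connected domain $U$ with
$\overline D\subset U$ and $\overline U\subset W$, and a point $z_0\in D$.
Throughout, $\eps$ is sufficiently small. Up to the last section, all implied
constants depend only on $F$ and on these choices.

We use the following construction twice. Let $\Omega\ni z_0$ be a bounded
simply connected domain, and tile the plane by a square grid with mesh
comparable to $\eps$. Starting from a tile that contains $z_0$, collect all
closed tiles in $\Omega$ that can be reached through common sides of such
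tiles. Their union has no hole, because a hole would lie in $\Omega$ and its
tiles would have been collected. It has no pinch point either, since that
would create a hole. So it is a closed disc, the \emph{tiled disc} of
$\Omega$. All tiles that meet a given compact subset of $\Omega$ are reached
in $O(1/\eps)$ steps. To see this, cover the subset by finitely many round
discs with closures in $\Omega$, and join their centers to $z_0$ by fixed
polygonal paths in $\Omega$.

Let $Q_n$ be the tiled disc of $D$ for the tiling by cells.

\section{The spinor representation}

By the classical Weierstrass representation,
\[
dF=\Re\big((1-g^2,\;i(1+g^2),\;2g)\,\gamma\,dz\big),
\]
where $g$ is meromorphic, and $\gamma$ and $\gamma g^2$ are holomorphic
without common zeros. The second fundamental form is a nonzero constant
multiple of $\Re(\gamma g'\,dz^2)$. In curvature line coordinates the
holomorphic function $\gamma g'$ is real, hence constant, and it is not zero
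because there are no umbilics. Multiplying $F$ by a real constant, we may
assume $\gamma g'=1$. The zeros of $\gamma$ have even order. Hence
$\phi=(\phi_1,\phi_2)=\sqrt\gamma\,(1,g)$ is a holomorphic map $W\to\C^2$,
and
\begin{equation}\label{eq:wronskian}
\det(\phi,\phi')=1 .
\end{equation}
In particular $\phi$ has no zeros. Differentiation gives
$\det(\phi,\phi'')=0$, so
\begin{equation}\label{eq:hill}
\phi''+q\phi=0
\end{equation}
with $q$ holomorphic on $W$. Let $h$ be the real part of a second primitive
of $q$. Then $h$ is harmonic, and
\begin{equation}\label{eq:h}
h(z+d)+h(z-d)=2h(z)+\Re\big(q(z)d^2\big)+O(|d|^4).
\end{equation}

We identify $\C^2$ with the quaternions $\HH$ by $\phi=\phi_1+\phi_2j$, with
complex scalars acting from the left. Recall that $kz=\bar zk$ for $z\in\C$,
and that $x\mapsto\xi^{-1}x\xi$ is a rotation of $\Im\HH$ for $\xi\ne0$.
Multiplying out gives
\begin{gather}
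\xi'\bar\xi\in\C+\det(\xi,\xi')\,j\qquad(\xi,\xi'\in\HH),
\label{eq:product}\\
\bar\phi\,k\,\phi=\Re(\phi_1^2-\phi_2^2)\,k
-\Re\big(i(\phi_1^2+\phi_2^2)\big)\,j-\Re(2\phi_1\phi_2)\,i.\notag
\end{gather}
Identify $x\in\R^3$ with $x_1k-x_2j-x_3i$. The second formula, applied to the
complex multiples of $\phi$, turns the Weierstrass representation into
\begin{equation}\label{eq:spinor}
dF=\bar\phi\,k\,dz\,\phi,\qquad\text{with unit normal}\quad
N=\phi^{-1}i\,\phi .
\end{equation}

\section{The Hirota equation}

Let $T$ be a positive function on white vertices. At a white vertex $w$,
write $T=T(w)$, and write $T_l=T(w+(1+i)i^l\eps)$ for the values at the four
diagonal neighbors. The \emph{Hirota equation} at $w$ is
\begin{equation}\label{eq:hirota}
2T^2=T_0T_2+T_1T_3 .
\end{equation}

\begin{lemma}\label{lem:T}
There is a positive function $T$, defined on the white vertices in $U$ and
their diagonal neighbors, which solves~\eqref{eq:hirota} in $U$ and satisfies
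\[
\log T=h+\eps^2h_1+O(\eps^3),
\]
where $h_1$ is a smooth function independent of $\eps$.
\end{lemma}

\begin{proof}
Let $t$ be smooth near $\overline U$ and put
$\partial_\pm=\partial_x\pm\partial_y$. For $T=e^t$, Taylor's formula gives
\begin{align*}
\frac{T_0T_2+T_1T_3}{T^2}-2
&=\sum_\pm\exp\Big(\eps^2\partial_\pm^2t+\tfrac1{12}\eps^4\partial_\pm^4t
+O(\eps^6)\Big)-2\\
&=2\eps^2\,\nabla^2t+\eps^4B(t)+O(\eps^6),
\end{align*}
where $B(t)=\sum_\pm\big(\frac1{12}\partial_\pm^4t
+\frac12(\partial_\pm^2t)^2\big)$. The error is uniform for $t$ bounded in
$C^6$. Choose a smooth $h_1$ with $2\nabla^2h_1=-B(h)$ near $\overline U$,
for instance by cutting off the right hand side and convolving with the
logarithmic kernel. Fix $M>\max_{\overline U}|z|^2$ and put
\[
T^\pm=\exp\big(h+\eps^2h_1\pm\eps^3(M-|z|^2)\big).
\]
Then $T^-\le T^+$. Since $h$ is harmonic, the expansion above equals
$\mp8\eps^5+O(\eps^6)$ for $T^\pm$.

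Let $\mathcal M$ be the operator that replaces $T$ by
$\sqrt{(T_0T_2+T_1T_3)/2}$ at all white vertices in $U$ and keeps the other
values. It is continuous and preserves order, and we have just seen that
$T^-\le\mathcal MT^-$ and $\mathcal MT^+\le T^+$. So the iterates of $T^-$
increase to a fixed point $T$ with $T^-\le T\le T^+$.
\end{proof}

\section{Discrete spinors}

The four black neighbors of a white vertex $w$ are the corners of a square,
the \emph{diamond} of $w$. The diamonds tile the plane. Let $X$ be the tiled
disc of $U$ for this tiling. We look for a $\C^2$-valued function $\psi$ on
the black vertices of $X$ such that
\begin{equation}\label{eq:linear}
2\,T(w)\,\psi(v)=(1+i)\,T(v-\delta)\,\psi(w+\delta)
+(1-i)\,T(v+\delta)\,\psi(w-\delta)
\end{equation}
whenever $w$ is the center of a diamond of $X$, $\delta\in\{\pm\eps,\pm
i\eps\}$ and $v=w+i\delta$. Each of these equations relates three consecutive
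corners of a diamond.

\begin{lemma}\label{lem:linear}
Arbitrary values of $\psi$ at the ends of one side of a diamond of $X$ extend
to a solution of~\eqref{eq:linear} on $X$. The quantity
\begin{equation}\label{eq:invariant}
\frac{\det(\psi(v),\psi(y))}{(y-v)\,T(w)\,T(w')},
\end{equation}
where $vy$ is the side between the diamonds of $w$ and $w'$, is the same for
all sides in $X$.
\end{lemma}

\begin{proof}
Consider first one diamond. Put $v_l=w+i^l\eps$, $\omega=e^{i\pi/4}$ and
$\xi_l=\omega^{-l}\psi(v_l)$, so that $\xi_{l+4}=-\xi_l$. The
equations~\eqref{eq:linear} become
\begin{equation}\label{eq:xi}
\sqrt2\,T\,\xi_l=T_l\,\xi_{l-1}+T_{l-1}\,\xi_{l+1},
\end{equation}
that is,
\[
\sqrt2\,T\begin{pmatrix}\xi_1\\ \xi_3\end{pmatrix}
=\begin{pmatrix}T_1&T_0\\-T_2&T_3\end{pmatrix}
\begin{pmatrix}\xi_0\\ \xi_2\end{pmatrix},\quad
\sqrt2\,T\begin{pmatrix}\xi_0\\ \xi_2\end{pmatrix}
=\begin{pmatrix}T_3&-T_0\\T_2&T_1\end{pmatrix}
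\begin{pmatrix}\xi_1\\ \xi_3\end{pmatrix}.
\]
By~\eqref{eq:hirota} these two systems are equivalent, so the scalar
solutions form a two-dimensional space. By~\eqref{eq:xi}, a solution that
vanishes at two consecutive corners is zero. Hence arbitrary values on any
side extend uniquely to the diamond, and we can continue $\psi$ from diamond
to diamond.

Now fix a black vertex $v$, and put
\[
\tau_l=T(v+i^l\eps),\qquad y_l=v+(1+i)i^l\eps,\qquad
\zeta_l=\frac{\psi(y_l)}{(y_l-v)\,\tau_l\,\tau_{l+1}} .
\]
Equation~\eqref{eq:linear} with $w=v+i^l\eps$ and $\delta=i^{l+1}\eps$ reads
\[
\zeta_l-\zeta_{l-1}=\frac{\psi(v)}{i^{l+1}\eps\,\tau_{l-1}\,\tau_{l+1}} .
\]
The right hand side changes sign when $l$ increases by $2$. So four
consecutive increments add up to zero, and continuation around an interior
black vertex returns to the initial values. Since $X$ is a disc, $\psi$ is
well defined. The same equation gives
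$\det(\psi(v),\zeta_l)=\det(\psi(v),\zeta_{l-1})$. Thus~\eqref{eq:invariant},
which is symmetric in $v$ and $y$, agrees on consecutive sides of every
diamond.
\end{proof}

The recursion~\eqref{eq:linear} is a discretization of~\eqref{eq:hill}, in
the following sense.

\begin{lemma}\label{lem:psi}
There is a solution $\psi$ of~\eqref{eq:linear} for
which~\eqref{eq:invariant} equals $1$, and
\[
\psi=e^h\phi+O(\eps)
\]
at the corners of all diamonds with center in $\overline D$.
\end{lemma}

\begin{proof}
At the ends of one side of the initial diamond of $X$, set
$\psi=\mu e^h\phi$. By~\eqref{eq:wronskian} and Lemma~\ref{lem:T}, the
quantity~\eqref{eq:invariant} is $\mu^2(1+O(\eps))$. It equals $1$ for a
suitable complex number $\mu=1+O(\eps)$. Extend $\psi$ by
Lemma~\ref{lem:linear}. Then $\chi=e^{-h}\psi$ solves
\begin{equation}\label{eq:chi}
2\chi(v)=(1+i)\,\alpha_+\,\chi(w+\delta)+(1-i)\,\alpha_-\,\chi(w-\delta),
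\end{equation}
where $\alpha_\pm=T(v\mp\delta)\,e^{h(w\pm\delta)}/\big(T(w)\,e^{h(v)}\big)$.
By Lemma~\ref{lem:T},
\[
\log\alpha_\pm=h(v\mp\delta)+h(w\pm\delta)-h(w)-h(v)+O(\eps^3).
\]
Apply~\eqref{eq:h} at $z=(v+w)/2$, with $d=(\pm1-\frac i2)\delta$ and with
$d=\frac i2\delta$. Writing $q=q(w)$, we get
\[
\alpha_\pm=1+\Re(q\delta^2)\pm\Im(q\delta^2)+O(\eps^3),
\]
and so
\[
(1+i)\alpha_++(1-i)\alpha_-=2+2q\delta^2+O(\eps^3).
\]
On the other hand, since $\phi$ is holomorphic,
\[
(1+i)\phi(w+\delta)+(1-i)\phi(w-\delta)
=2\phi(v)+2\delta^2\phi''(w)+O(\eps^3).
\]
Hence $\phi$ satisfies~\eqref{eq:chi} with the error
$2\delta^2(\phi''+q\phi)(w)+O(\eps^3)$, which is $O(\eps^3)$
by~\eqref{eq:hill}. The same is then true of $\eta=\chi-\phi$.

Let $p_\pm$ be the difference quotients of $\eta$ along the two sides at $v$:
\[
\eta(w\pm\delta)=\eta(v)+(\pm1-i)\,\delta\,p_\pm .
\]
Substituting this into~\eqref{eq:chi} and dividing by $2\delta$, we obtain
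\[
|\alpha_+p_+-\alpha_-p_-|=O\big(\eps\,|\eta(v)|+\eps^2\big).
\]
For a side $\sigma=vy$ put
\[
E(\sigma)=\max\big(|\eta(v)|,|\eta(y)|\big)
+\frac{|\eta(y)-\eta(v)|}{|y-v|}.
\]
Since $\alpha_\pm=1+O(\eps^2)$, any two consecutive sides $\sigma,\sigma'$ of
a diamond satisfy
\[
E(\sigma')\le(1+C\eps)\,E(\sigma)+C\eps^2
\]
with a constant $C$. On the initial side $\eta=(\mu-1)\phi$, so $E=O(\eps)$
there. Every side of a diamond with center in $\overline D$ is reached in
$O(1/\eps)$ such steps. Therefore $E=O(\eps)$ on all these sides.
\end{proof}

\section{The Koebe polyhedron}

From now on, $w$ is a white vertex in $\overline D$ and $v$ is one of its
neighbors. By Lemma~\ref{lem:psi}, $\psi(v)\ne0$. Put
\[
K(v)=\psi(v)^{-1}\,i\,\psi(v),\qquad
u(w,v)=\psi(v)^{-1}\,\frac{v-w}{\eps}\,k\,\psi(v).
\]
If $s$ and $c$ are an $s$-vertex and a $c$-vertex adjacent to $v$, then
$v-s$ is perpendicular to $v-c$. So $K(v)$, $u(s,v)$, $u(c,v)$ is an
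orthonormal basis of $\R^3$.

\begin{lemma}\label{lem:circle}
For each $w$ there are a real number $R_w=|\phi(w)|^2/(2\eps)+O(1)$ and a
vector $m_w\in\R^3$ such that all four neighbors $v$ satisfy
\begin{equation}\label{eq:m}
R_w\,K(v)-u(w,v)=m_w .
\end{equation}
\end{lemma}

\begin{proof}
In the notation of~\eqref{eq:xi} we have $K(v_l)=\xi_l^{-1}i\,\xi_l$ and
$u(w,v_l)=\xi_l^{-1}k\,\xi_l$. Since~\eqref{eq:invariant} equals $1$,
\[
\det(\xi_0,\xi_1)=\bar\omega\,(i-1)\,\eps\,TT_0=\sqrt2\,i\,\eps\,TT_0 .
\]
By~\eqref{eq:product}, there is a real number $R_w$ with
\[
\xi_1\bar\xi_0\in\R+\sqrt2\,\eps\,TT_0\,(k-R_w\,i).
\]
Lemmas~\ref{lem:T} and~\ref{lem:psi} give $TT_0=e^{2h(w)}+O(\eps)$ and
$\xi_1\bar\xi_0=\bar\omega\,e^{2h(w)}|\phi(w)|^2+O(\eps)$. The estimate for
$R_w$ follows by comparing the coefficients of $i$.

By~\eqref{eq:xi}, each $\xi_l$ is a real linear combination of $\xi_0$ and
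$\xi_1$. So $\xi_l\xi_0^{-1}$ is a real linear combination of $1$ and
$R_wi-k$, and it commutes with $R_wi-k$. This means that
$\xi_l^{-1}(R_wi-k)\,\xi_l$ does not depend on $l$.
\end{proof}

Note that $R_w>0$. Equation~\eqref{eq:m} implies
\begin{equation}\label{eq:products}
\langle K(v),m_w\rangle=R_w,\qquad \langle u(w,v),m_w\rangle=-1,\qquad
|m_w|^2=R_w^2+1 .
\end{equation}
So the four points $K(v)$ lie on the circle
$C_w=\{x\in S^2:\langle x,m_w\rangle=R_w\}$. Extend $K$ to the white vertices
by
\[
K(s)=\frac{m_s}{R_s},\qquad K(c)=\frac{R_c\,m_c}{R_c^2+1}.
\]
The second point is the center of $C_c$, and it differs from $m_c/R_c$ by
$O(\eps^2)$. Hence
\begin{equation}\label{eq:Kedges}
K(v)-K(s)=\frac{u(s,v)}{R_s},\qquad
K(v)-K(c)=\frac{u(c,v)}{R_c}+O(\eps^2).
\end{equation}
By Lemmas~\ref{lem:psi} and~\ref{lem:circle}, both kinds of edges satisfy
\begin{equation}\label{eq:Kasymptotic}
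K(v)-K(w)=\frac{2}{|\phi|^4}\;\bar\phi\,(v-w)\,k\,\phi+O(\eps^2),
\qquad\phi=\phi(w).
\end{equation}

It follows that \emph{$K$ is a Koebe polyhedron on $Q_n$.} Indeed,
by~\eqref{eq:Kasymptotic} the four points $K(v)$ on $C_c$ are within
$O(\eps^2)$ of the consecutive corners of a square with center $K(c)$ and
size comparable to $\eps$. So they are distinct and in cyclic order.
By~\eqref{eq:Kedges}, the neighbors of $s$ are mapped to the sphere with
center $K(s)$ and radius $1/R_s$, whose normal at $K(v)$ is $u(s,v)$. This
vector is perpendicular to $K(v)$ and $u(c,v)$, hence also to $m_c$. It is
therefore tangent to $S^2$ and to $C_c$, and the sphere meets both
orthogonally.

\section{The dual surface and its associated family}

\begin{lemma}\label{lem:closing}
Equations~\eqref{eq:dual} with $\lambda=2\eps^2$ define maps $F_n$ and
$F_{n,\theta}$ on the vertices of $Q_n$. The map $F_n$ is a discrete minimal
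surface, and on every edge
\begin{equation}\label{eq:Fedges}
F_n(v)-F_n(w)=dF_w(v-w)+O(\eps^2).
\end{equation}
\end{lemma}

\begin{proof}
Since $Q_n$ is a disc, it suffices to check that the prescribed edges close
up around each square $s,v,c,v'$. Put
\begin{gather*}
a=K(v)-K(s),\qquad b=K(c)-K(v),\\
a'=K(v')-K(s),\qquad b'=K(c)-K(v'),
\end{gather*}
and $d=K(c)-K(s)$. The tangents of $C_c$ at $K(v)$ and $K(v')$ meet in
$K(s)$. So the image of the square is a planar kite with axis $d$ and with
right angles at $K(v)$ and $K(v')$. Thus $a+a'$ is twice the projection of
$a$ to the axis, and $\langle a,d\rangle=|a|^2=|a'|^2$. The same holds for
$b$ and $b'$. Hence
\[
\frac{a}{|a|^2}+\frac{a'}{|a'|^2}=\frac{2d}{|d|^2}
=\frac{b}{|b|^2}+\frac{b'}{|b'|^2}.
\]
The signs in~\eqref{eq:dual} alternate around the square. So this identity
says that the sums of $\Delta F_n$ along the paths $v'sv$ and $v'cv$ are the
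same vector $G$, and that $G$ is parallel to $d$.

On an edge $wv$, the vector $\Delta F_n$ is parallel to $K(v)-K(w)$, so
$K(v)\times\Delta F_n=K(w)\times\Delta F_n$. The sums of these cross products
along the two paths are therefore $K(s)\times G$ and $K(c)\times G$. They
agree because $d\times G=0$. This proves that $F_n$ and all $F_{n,\theta}$
exist.

With the sign of~\eqref{eq:dual} we have
$\pm(v-w)\,k=\overline{(v-w)}\,k=k\,(v-w)$. The main term
of~\eqref{eq:Kasymptotic} has length $2\eps/|\phi|^2$. Hence
\[
F_n(v)-F_n(w)=\bar\phi\,k\,(v-w)\,\phi+O(\eps^2),
\]
which is~\eqref{eq:Fedges} by~\eqref{eq:spinor}.

The edges of $F_n$ are parallel to those of $K$, and the edges at any one
white vertex have equal lengths. So $F_n$ inherits from $K$ the conditions
(i)--(iii) of Definition~\ref{def:minimal}, except possibly for the cyclic
order. That follows from~\eqref{eq:Fedges} as it did for $K$, because $dF$ is
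conformal. Finally, \eqref{eq:Kedges} and~\eqref{eq:products} give, for
$v_l=s+i^l\eps$,
\[
(-1)^l\big\langle F_n(v_l)-F_n(s),\,m_s\big\rangle
=2\eps^2R_s\,\langle u(s,v_l),m_s\rangle=-2\eps^2R_s .
\]
This does not depend on $l$, so $F_n$ is minimal.
\end{proof}

\section{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $F_n$ and $F_{n,\theta}$ from Lemma~\ref{lem:closing}. By
Lemma~\ref{lem:psi} and~\eqref{eq:spinor}, $K(v)=N(v)+O(\eps)$ at the black
vertices. Comparing~\eqref{eq:dual} with~\eqref{eq:smoothfamily} and
using~\eqref{eq:Fedges}, we find
\[
\Delta F_{n,\theta}=\Delta F_\theta+O(\eps^2)
\]
on every edge of $Q_n$, uniformly in $\theta$. Translate $F_{n,\theta}$ so
that it agrees with $F_\theta$ at one vertex of the initial cell. Let $z$
range over a compact subset of $D$. By the construction in
Section~\ref{sec:def}, a cell containing $z$ belongs to $Q_n$, and $z_n$ is
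joined to the chosen vertex by $O(1/\eps)$ edges of $Q_n$. Summing along them
gives $F_{n,\theta}(z_n)=F_\theta(z_n)+O(\eps)$. Since $|z_n-z|\le\eps$ and
$|dF_\theta|=|dF|$, we also have $F_\theta(z_n)=F_\theta(z)+O(\eps)$. Both
estimates are uniform in $z$ and $\theta$, and $\eps=1/n$.
\end{proof}

\end{document}
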